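\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inn}{\mathrm{in}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\pr}{pr}

\title{Euler classes and chromatic polynomials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

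\begin{document}

\begin{abstract}
Reinke and Silversmith expressed the values of the chromatic polynomial $\chi_G$ at negative integers as intersection numbers of $\psi$-classes on moduli spaces of curves. We extend their formula from curves to smooth varieties $X$ of any dimension, where the corresponding product of Euler classes has degree $\chi_G(\chi(X))$. This follows from an identity of cycle classes that holds for general arrangements of subvarieties. On $\Mbar_{g,n}$ the identity computes the whole Reinke--Silversmith class, proves a conjecture of Yang, and answers several questions of Reinke and Silversmith. We also treat all directed graphs in all dimensions, and determine exactly which of them still yield the chromatic polynomial of the underlying graph.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=(V,E)$ be a nonempty finite simple graph with chromatic polynomial $\chi_G$, and write $N[v]$ for the set consisting of a vertex $v$ and its neighbors. Fix a genus $g$ and a set $M$ of $m$ further markings, with $x:=2g-2+m>0$. The moduli space of stable curves $\Mbar_{g,V\sqcup M}$ has cotangent classes $\psi_v$, and forgetful maps $\pi_S$ that retain the markings in $S$. Reinke and Silversmith defined $\Psi_{G,g,m}=\prod_{v\in V}\pi_{N[v]\sqcup M}^*\psi_v$ and proved \cite[Thm.~1.4]{RS} that
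\begin{equation}\label{eq:RS}
\omega_{G,g,m}:=\int_{\Mbar_{g,V\sqcup M}}\Psi_{G,g,m}\cdot\pi_M^*[pt]=P_G(x),\qquad\text{where }P_G(x):=(-1)^{\abs V}\chi_G(-x).
\end{equation}
In the unstable case $(g,m)=(1,0)$ they obtained $\omega_{G,1,0}:=24\int\Psi_{G,1,0}=P_G'(0)$.

The argument $-x$ is the Euler characteristic of a genus-$g$ curve with $m$ punctures. We show that the curve may be replaced by a smooth variety of any dimension, the graph by a hypergraph, and the equality of numbers by an equality of cycle classes. We begin with the case of projective varieties (Section \ref{sec:Special}) and then give the general statement (Section \ref{sec:General}). We work over $\C$, and Chow rings of stacks have rational coefficients.

\subsection{The main theorem, special case}\label{sec:Special}
Let $X$ be a smooth projective variety of dimension $d\ge1$, and let $X[V]\to X^V$ be the Fulton--MacPherson compactification of its configuration space \cite{FM}. It has forgetful maps $\pi_S:X[V]\to X[S]$, and a boundary divisor $D_I$ for each $I\subseteq V$ with $\abs I\ge2$. Let $T_v$ be the pullback of $T_X$ from the $v$th factor, and put
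\[
\T_v=T_v\Bigl(-\sum_{I\ni v}D_I\Bigr).
\]
The fiber of $\T_v$ is the tangent space, at the marking $v$, to the degeneration of $X$ on which the markings lie. For a curve, $c_1(\T_v)=-\psi_v$.

\begin{thm}[Main theorem, special case]\label{thm:Special}
Let $\chi(X)$ be the topological Euler characteristic of $X$. Then
\[
\int_{X[V]}\prod_{v\in V}\pi_{N[v]}^*c_d(\T_v)=\chi_G(\chi(X)).
\]
\end{thm}

For curves of genus at least two this is \eqref{eq:RS} with $m=0$. For $X=\P^{q-1}$ the integral is the number of proper $q$-colorings of $G$. Blow-ups of ruled surfaces give the value of $\chi_G$ at every integer.

\begin{ex}
If $G$ is a single edge, then $X[V]$ is the blow-up of $X^2$ along the diagonal $\Delta$, and $c_d(\T_v)$ is the pullback of $c_d(T_v)-[\Delta]$ (Fact \ref{fact:BlowUp}). The integral is $\chi(X)^2-2\chi(X)+\chi(X)=\chi(X)(\chi(X)-1)$.
\end{ex}

\subsection{The main theorem, general case}\label{sec:General}
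Let $Y$ be a smooth variety, or a smooth connected separated Deligne--Mumford stack. An \emph{arrangement} $\calA$ is a finite set of smooth irreducible closed subvarieties (or substacks) $Z\subsetneq Y$ that is closed under nonempty scheme-theoretic intersection. Let $U$ be the complement of its members. There are unique integers $\mu(Z)$, the values of the M\"obius function, such that the indicator functions satisfy
\begin{equation}\label{eq:Mobius}
\mathbf 1_U=\sum_{Z\in\calA\cup\{Y\}}\mu(Z)\,\mathbf 1_Z .
\end{equation}
We write $\iota_Z$ for the inclusion of $Z$, $N_Z$ for its normal bundle, and $\eu$ for the top Chern class of a vector bundle.

A \emph{model} of $Y$ is a projective birational morphism $p:\widetilde Y\to Y$ with $\widetilde Y$ smooth. For $\calB\subseteq\calA$, let $\max\calB$ denote an effective Cartier divisor on $\widetilde Y$ that contains all the subschemes $p^{-1}(Z)$ for $Z\in\calB$, and is locally equal to one of them. We set $\max\emptyset=0$. Such a divisor is unique if it exists, and there is always a model on which all of them exist (Fact \ref{fact:Wonderful}).

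\begin{thm}[Main theorem, general case]\label{thm:Main}
Let $F=\bigoplus_{j\in\Lambda}F_j$ be a finite sum of vector bundles on $Y$, and choose subsets $\calB_j\subseteq\calA$. For $Z\in\calA$, let $\Lambda(Z)$ be the set of $j$ such that $Z$ lies in some member of $\calB_j$. Assume that
\begin{equation}\label{eq:Span}\tag{$*$}
N_Z\text{ is a quotient of }\textstyle\bigoplus_{j\in\Lambda(Z)}F_j|_Z\text{ for every }Z\in\calA .
\end{equation}
Let $K_Z$ be the kernel of any surjection $F|_Z\to N_Z$, and let $K_Y=F$. Then on every model on which the divisors $\delta_j=\max\calB_j$ exist,
\begin{equation}\label{eq:Main}
\prod_{j\in\Lambda}\eu\bigl(p^*F_j(-\delta_j)\bigr)=p^*\sum_{Z\in\calA\cup\{Y\}}\mu(Z)\,(\iota_Z)_*\eu(K_Z)\quad\text{in }A^*(\widetilde Y).
\end{equation}
In particular, if $Y$ is a projective variety and $F\cong T_Y$, then the left side has degree $\chi(U)$.
\end{thm}

Here is the resulting extension of \eqref{eq:RS}. Every smooth quasi-projective variety has the form $X\setminus A$, where $X$ is smooth projective and $A=\bigcup A_i$ is a simple normal crossings divisor such that all nonempty intersections of the $A_i$ are connected. A \emph{hypergraph} $H$ is a family of subsets $h\subseteq V$ with $\abs h\ge2$. Its chromatic polynomial $\chi_H$ counts colorings of $V$ in which no $h$ is monochromatic. Let $\Delta_h\subseteq X^V$ be the locus where the points indexed by $h$ coincide.

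\begin{cor}\label{cor:Open}
Let $\calB_v=\{\Delta_h:v\in h\in H\}\cup\{\pr_v^{-1}(A_i)\}_i$. On any model of $X^V$ on which the divisors $\delta_v=\max\calB_v$ exist,
\[
\int\prod_{v\in V}c_d\bigl(T_v(-\delta_v)\bigr)=\chi_H\bigl(\chi(X\setminus A)\bigr).
\]
\end{cor}

\subsection{Consequences for stable curves}\label{sec:CurvesIntro}
Let $\Mbar_{g,M|V}$ be Hassett's space \cite{Hassett} in which the markings in $M$ have weight $1$ and those in $V$ have very small weight, so that they may collide with each other. Let $\rho:\Mbar_{g,V\sqcup M}\to\Mbar_{g,M|V}$ be the reduction map. For a set partition $\sigma$ of $V$, let $\iota_\sigma:\Mbar_{g,M|\sigma}\to\Mbar_{g,M|V}$ be the inclusion of the locus $\Delta_\sigma$ where the markings in each block coincide. Let $\mu_G(\sigma)=\sum(-1)^{\abs{E'}}$, summed over all $E'\subseteq E$ such that the components of $(V,E')$ are the blocks of $\sigma$. Classically, $\abs{\mu_G(\sigma)}=(-1)^{\abs V-\abs\sigma}\mu_G(\sigma)$ and $P_G(x)=\sum_\sigma\abs{\mu_G(\sigma)}x^{\abs\sigma}$, see \cite{Rota}.

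\begin{thm}\label{thm:Curves}
Suppose $x>0$ or $(g,m)=(1,0)$. Let $(k_v)_{v\in V}$ be nonnegative integers, at most one of which is zero, and put $k(B)=\sum_{v\in B}(k_v-1)$. Then in $A^*(\Mbar_{g,V\sqcup M})$,
\begin{equation}\label{eq:Curves}
\prod_{v\in V}\pi_{N[v]\sqcup M}^*\psi_v^{k_v}=\rho^*\sum_\sigma\abs{\mu_G(\sigma)}\,(\iota_\sigma)_*\prod_{B\in\sigma}\psi_B^{k(B)+1}.
\end{equation}
If $x>0$, the pushforward of this class to $\Mbar_{g,M}$ is $\sum_\sigma\abs{\mu_G(\sigma)}\prod_{B\in\sigma}\kappa_{k(B)}$.
\end{thm}

Here $\kappa_a$ is the pushforward of $\psi_0^{a+1}$ along the map forgetting an additional marking $0$, so $\kappa_{-1}=0$ and $\kappa_0=x$. Taking all $k_v=1$ recovers \eqref{eq:RS}. Taking all $k_v=2$ gives, up to sign, Stanley's chromatic symmetric function \cite{Stanley} with the $i$th power sum replaced by $-\kappa_i$.

Yang \cite{Yang} studied $\psi$-classes on the graphically stable spaces $\Mbar_{g,G}$, on which a set of markings may collide exactly when it is independent in $G$. Conjecture I of \cite{Yang} predicts that the following two classes have the same integral.

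\begin{cor}[Yang's conjecture]\label{cor:Yang}
Let $g\ge1$, let $\rho_G:\Mbar_{g,V}\to\Mbar_{g,G}$ be the reduction map, and let the $k_v$ be as in Theorem \ref{thm:Curves}. Then $\rho_G^*\prod_v\psi_v^{k_v}=\prod_v\pi_{N[v]}^*\psi_v^{k_v}$.
\end{cor}

Reinke and Silversmith ask in \cite[Sec.~1.7]{RS} whether $\Psi_{G,g,m}$ satisfies a recursion, how much of $G$ it determines, and for a formula for $\omega^\kappa_{G,g,m}:=24^gg!\int\Psi_{G,g,m}\,\kappa_{3g-3+m}$. Let $\Theta_G$ be the sum in \eqref{eq:Curves} when all $k_v=1$, so that $\Psi_{G,g,m}=\rho^*\Theta_G$. For nonempty $I\subseteq V$, let $G/I$ be the simple graph obtained by merging $I$ into a single vertex $\star$. Let $\iota_I$ be the inclusion of the locus $\Delta_I$ where the markings in $I$ coincide.

\begin{cor}\label{cor:Questions}
Suppose $x>0$.
\begin{enumerate}
\item For every edge $I\in E$ we have $\Theta_G=\Theta_{G\setminus I}+(\iota_I)_*\Theta_{G/I}$, where $G\setminus I$ is $G$ without that edge.
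\item If $(g,m)\ne(0,3)$, then the single class $\Psi_{G,g,m}$ determines the edge set of $G$.
\item We have $\omega^\kappa_{G,g,m}=P_G(x)+x^{-1}\sum_IP_{G/I}(x)$, where $I$ runs over the independent sets of $G$ with $1\le\abs I\le3g-2+m$.
\end{enumerate}
\end{cor}

They also ask for classes on moduli spaces of curves that recover the characteristic polynomial of a matroid at negative integers. Let $\mathsf N$ be a loopless matroid of rank $r$, not necessarily realizable, on a totally ordered set $W$, with characteristic polynomial $p_{\mathsf N}$. A \emph{broken circuit} is a circuit with its least element removed. Put $V=W\sqcup\{0\}$. For $I\subseteq V$, let $D_I\subseteq\Mbar_{g,V\sqcup M}$ be the divisor of curves having a rational tail with marking set $I$.

\begin{cor}\label{cor:Matroid}
For $w\in W$, let $\beta_w$ be the sum of $D_I$ over those $I\subseteq V$ that contain $0$ and contain a broken circuit through $w$. If $x>0$, then
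\[
\int_{\Mbar_{g,V\sqcup M}}\pi^*_{\{0\}\sqcup M}\psi_0\cdot\prod_{w\in W}\bigl(\pi^*_{\{0,w\}\sqcup M}\psi_w-\beta_w\bigr)\cdot\pi_M^*[pt]=(-1)^rx^{\abs V-r}p_{\mathsf N}(-x).
\]
\end{cor}

This construction uses the order on $W$, and for graphic matroids it does not reduce to $\Psi_{G,g,m}$. Indeed, Corollary \ref{cor:Questions}(2) shows that $\Psi_{G,g,m}$ is not a matroid invariant.

\subsection{Directed graphs}\label{sec:DigraphIntro}
The forgetful maps in Theorem \ref{thm:Special} are chosen symmetrically, since $w\in N[v]$ if and only if $v\in N[w]$. For other choices \eqref{eq:Span} can fail, and one might expect the integral to involve $d$ or other Chern numbers of $X$. It never does.

For a simple directed graph $G$, let $N^{\inn}[v]=\{v\}\cup\{w:w\to v\}$. Using $N^{\inn}[v]$ in place of $N[v]$ defines numbers $\omega^{\inn}_{G,g,m}$. By \cite[Def./Thm.~1.11]{RS} there is a polynomial $\chi_G^{\inn}$ such that, with $P^{\inn}_G(x)=(-1)^{\abs V}\chi^{\inn}_G(-x)$,
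\begin{equation}\label{eq:RSDigraph}
\omega^{\inn}_{G,g,m}=P^{\inn}_G(x)\quad(x>0),\qquad\qquad\omega^{\inn}_{G,1,0}=(P_G^{\inn})'(0).
\end{equation}

\begin{thm}\label{thm:Transfer}
Let $n=\abs V$, and choose any $v_j\in S_j\subseteq V$ for $j=1,\ldots,n$. There is a polynomial $Q\in\Z[t]$ such that
\[
\int_{X[V]}\prod_{j=1}^n\pi_{S_j}^*c_d(\T_{v_j})=Q(\chi(X))
\]
for every $d\ge1$ and every smooth projective $X$ of pure dimension $d$, connected or not. For the pairs $(v,N^{\inn}[v])$ of a directed graph $G$, we have $Q=\chi_G^{\inn}$.
\end{thm}

Thus the values of $\chi_G^{\inn}$ at positive integers are also intersection numbers. Our last result shows that for directed graphs, Theorem \ref{thm:Main} covers every case in which its conclusion is true. Borrowing a term from the theory of chain graphs \cite{Frydenberg}, call a directed graph a \emph{complex} if it has the form
\[
a\to u_1\rightleftarrows u_2\rightleftarrows\cdots\rightleftarrows u_\ell\leftarrow b\qquad(\ell\ge1).
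\]

\begin{thm}\label{thm:Sharp}
For a directed graph $G$ with underlying simple graph $\overline G$, the following are equivalent:
\begin{enumerate}
\item no induced subgraph of $G$ is a complex;
\item $\chi_G^{\inn}=\chi_{\overline G}$;
\item $\omega^{\inn}_{G,g,m}=\omega_{\overline G,g,m}$ for at least one pair $(g,m)$ with $2g-2+m>0$.
\end{enumerate}
\end{thm}

\subsection{Outline of the proofs and relation to earlier work}
The proof of Theorem \ref{thm:Main} (Section \ref{sec:Proof}) has two parts. We show that the left side of \eqref{eq:Main} is unchanged when every $\delta_j$ is raised to $\max\calA$. Once all the twists agree, inclusion--exclusion reduces the calculation to a single blow-up. The vanishing statement behind the first part replaces the genus-zero dimension count used in \cite[Sec.~3]{RS}. Applications are in Section \ref{sec:Applications}. For Theorem \ref{thm:Transfer} (Section \ref{sec:Digraphs}) we construct codimension-$d$ classes on $X[V]$ that obey the same relations as the boundary divisors for a curve. We then reduce to square-free monomials, as one does with Keel's relations \cite{Keel}.

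Several neighboring results are known. Nesterov \cite{Nesterov} proved string and dilaton equations for the classes $c_d(\T_v^\vee)$; the dilaton equation gives Theorem \ref{thm:Special} for complete graphs. For complete graphs, the pushforward in Theorem \ref{thm:Curves} is Faber's formula, see \cite{AC}. Yang \cite{Yang} proved deletion--contraction for $\psi$-integrals on $\Mbar_{g,G}$ and found the value $\chi_G(2)$ among them. The equality between $\chi_G(\chi(X))$ and the Euler characteristic of the graph configuration space goes back to Eastwood and Huggett \cite{EH}; see \cite{AES} for hypergraphs. When there is a single summand $F=T_Y$ and $U$ is a hypersurface complement, the numerical part of Theorem \ref{thm:Main} is closely related to Aluffi's formula for the Chern class of a singular hypersurface \cite{Aluffi}.

\section{Basic geometry of arrangements and configuration spaces}\label{sec:Basics}

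The material in this section is standard. Blow-ups commute with \'etale base change, so the constructions apply to Deligne--Mumford stacks as well as to varieties.

\begin{notation}
We often suppress $p^*$, and we use one symbol for a divisor and its class. For a vector bundle $F$ of rank $r$, put $f_F(y)=\sum_{i=0}^rc_{r-i}(F)(-y)^i$. Then $\eu(F(-D))=f_F(D)$ for every divisor $D$, and $f_{F\oplus F'}=f_Ff_{F'}$. Two sets \emph{overlap} if they meet and neither contains the other.
\end{notation}

\begin{fact}[The wonderful model, {\cite{Hu}, \cite[Thms.~1.2, 1.3]{Li}}]\label{fact:Wonderful}
Blowing up the members of $\calA$ in order of increasing dimension gives a model $Y_\calA$ with a smooth divisor $D_Z$ for each $Z\in\calA$. We have $D_Z\cap D_{Z'}=\emptyset$ unless one of $Z,Z'$ contains the other, and
\[
p^{-1}(Z)=\delta_Z:=\sum_{Z'\subseteq Z}D_{Z'}.
\]
(A center blown up before $Z$ either misses the strict transform of $Z$, or lies in it and contributes its exceptional divisor once. Later centers are not contained in the preimage of $Z$.)

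The divisors through a given point are indexed by a chain, and near that point each $\delta_Z$ is the sum over an initial segment of the chain. Hence $\max\calB$ exists on $Y_\calA$. It is the sum of $D_Z$ over all $Z$ that lie in some member of $\calB$.
\end{fact}

\begin{fact}[A single blow-up]\label{fact:BlowUp}
Let $Z\subsetneq Y$ be smooth and closed. Let $F$ be a vector bundle on $Y$ with an exact sequence $0\to K\to F|_Z\to N_Z\to0$, and let $p$ be a model on which $\delta_Z=p^{-1}(Z)$ is a Cartier divisor. Then:
\begin{enumerate}
\item $D\cdot f_F(\delta_Z)=0$ for every irreducible component $D$ of $\delta_Z$;
\item $f_F(0)-f_F(\delta_Z)=p^*(\iota_Z)_*\eu(K)$.
\end{enumerate}
\end{fact}
\begin{proof}
The map $p$ factors through $\mathrm{Bl}_ZY$, and $\delta_Z$ is the pullback of the exceptional divisor $\varepsilon=\P(N_Z)$. On $\varepsilon$ we have $\mathcal O(\varepsilon)=\mathcal O(-1)\subseteq N_Z$, so $N_Z(-\varepsilon)$ has a nowhere vanishing section. By the Whitney formula $f_F(\varepsilon)$ restricts to zero on $\varepsilon$. Since $D$ maps to $\varepsilon$, this gives (1).

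Let $\jmath$ be the inclusion of $\varepsilon$, and let $r$ be the rank of $F$. Then
\[
f_F(0)-f_F(\varepsilon)=\varepsilon\sum_{i=1}^rc_{r-i}(F)(-\varepsilon)^{i-1}=\jmath_*\Bigl[\frac{c(F)}{1+\varepsilon}\Bigr]_{r-1}=\jmath_*\bigl(\eu(K)\cdot\eu(N_Z/\mathcal O(-1))\bigr).
\]
This is the pullback of $(\iota_Z)_*\eu(K)$ by the key formula for blow-ups \cite[Prop.~6.7(a)]{Fulton}, which gives (2).
\end{proof}

\begin{fact}[Fulton--MacPherson spaces, \cite{FM}]\label{fact:FM}
The map $p:X[V]\to X^V$ is a model. The divisors $D_I$ are smooth and meet transversally, $D_I\cap D_J=\emptyset$ if $I$ and $J$ overlap, and
\[
p^{-1}(\Delta_I)=\delta_I:=\sum_{J\supseteq I}D_J .
\]
The sets $I\ni v$ whose divisors pass through a given point form a chain. So, as in Fact \ref{fact:Wonderful}, if every set in a family $H$ contains $v$, then
\begin{equation}\label{eq:MaxFM}
\max\{\Delta_h:h\in H\}=\sum_{I\supseteq h\text{ for some }h\in H}D_I .
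\end{equation}
For $J\subseteq S$ we have $\pi_S^*\delta_J=\delta_J$, and hence $\pi_S^*D_J=\sum_{I\cap S=J}D_I$. Therefore, for $v\in S$,
\begin{equation}\label{eq:PullbackT}
\pi_S^*\T_v=T_v(-\delta_{v,S}),\qquad\text{where }\delta_{v,S}:=\sum_{I\ni v,\ \abs{I\cap S}\ge2}D_I=\max\{\Delta_{vw}:w\in S\setminus\{v\}\}.
\end{equation}
\end{fact}

\begin{fact}[Light markings, \cite{Hassett,AG}]\label{fact:Light}
Suppose $x>0$ or $(g,m)=(1,0)$. The stack $Y=\Mbar_{g,M|V}$ is smooth and proper, and $\rho$ is a model. Locally on $Y$, the map $\rho$ is the Fulton--MacPherson construction for the colliding markings, which lie in the smooth locus of the curve. In particular $\rho^{-1}(\Delta_I)=\sum_{I\subseteq J\subseteq V}D_J$, and \eqref{eq:MaxFM} holds with $I$ ranging over subsets of $V$.

Let $T_v$ be the tangent line at $v$, so that $c_1(T_v)=-\psi_v$ on $Y$. The loci $\Delta_\sigma\ne Y$ form an arrangement, with normal bundles
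\begin{equation}\label{eq:Normal}
N_{\Delta_\sigma}=\bigoplus_{B\in\sigma}\Bigl(\bigoplus_{v\in B}T_v\Bigr)\Big/T_B .
\end{equation}
Here $T_B$ is the common restriction of the $T_v$ for $v\in B$, embedded diagonally. Thus $N_{\Delta_\sigma}$ is a quotient of any sum of bundles $T_v$ that omits at most one vertex from each block. The same is true in $X^V$.

The usual comparison formulas read $\rho^*\psi_v=\psi_v-\sum_{v\in I\subseteq V}D_I$ and $\pi_{S\sqcup M}^*\psi_v=\psi_v-\sum_{I\subseteq V,\,I\cap S=\{v\}}D_I$. Together they give
\begin{equation}\label{eq:PullbackPsi}
\pi_{S\sqcup M}^*\psi_v=\rho^*\psi_v+\delta_{v,S}.
\end{equation}

If $x>0$, then $Y$ maps birationally to the $\abs V$-fold fiber power of the universal curve over $\Mbar_{g,M}$, and $\psi_v$ is pulled back from the $v$th factor. Writing $\pi_M$ also for the map $Y\to\Mbar_{g,M}$, we get
\begin{equation}\label{eq:Kappa}
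(\pi_M)_*\prod_{v\in V}\psi_v^{a_v+1}=\prod_{v\in V}\kappa_{a_v}\qquad(a_v\ge-1).
\end{equation}
\end{fact}

\section{Proof of the main theorem}\label{sec:Proof}

Any two models are dominated by a third. Pullback from one model to a higher one is injective on Chow rings and preserves the divisors $\max\calB$. It therefore suffices to prove \eqref{eq:Main} on $Y_\calA$, where
\[
\delta_j=\sum_{Z\,:\,j\in\Lambda(Z)}D_Z .
\]
Write $f_j=f_{F_j}$. For $L\subseteq\Lambda$, put $f_L=\prod_{j\in L}f_j$ and $\Pi_L=\prod_{j\in L}f_j(\delta_j)$. The left side of \eqref{eq:Main} is $\Pi_\Lambda$. Note that $Z\subseteq Z'$ implies $\Lambda(Z)\supseteq\Lambda(Z')$.

\subsection{Inclusion--exclusion for divisors}

\begin{lemma}\label{lem:IE}
Let $\calC\subseteq\calA$. Define integers $(c_Z)_{Z\in\calC}$ by requiring $\sum_{Z'\in\calC,\,Z'\supseteq Z}c_{Z'}=1$ for all $Z\in\calC$. Then for every polynomial $\phi$ with coefficients in $A^*(Y_\calA)$,
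\[
\phi\Bigl(\sum_{Z\in\calC}D_Z\Bigr)-\phi(0)=\sum_{Z'\in\calC}c_{Z'}\Bigl(\phi\Bigl(\sum_{Z\in\calC,\ Z\subseteq Z'}D_Z\Bigr)-\phi(0)\Bigr).
\]
For $\calC=\calA$ we have $c_Z=-\mu(Z)$.
\end{lemma}
\begin{proof}
Expand both sides into nonconstant monomials in the $D_Z$. A monomial vanishes unless its variables are indexed by a chain. If the chain has largest member $Z$, then the monomial occurs in the term indexed by $Z'$ exactly when $Z'\supseteq Z$. Its coefficient there is $c_{Z'}$ times its coefficient on the left, so the two sides agree. For the last statement, evaluate \eqref{eq:Mobius} at general points of $Y$ and of each $Z$.
\end{proof}

\subsection{Raising the twists}
Call $Z\in\calA$ \emph{good} if $D_Z\cdot\Pi_{\Lambda(Z)}=0$. For $\calC\subseteq\calA$, put
\[
\delta_j^\calC=\delta_j+\sum_{Z\in\calC,\ j\notin\Lambda(Z)}D_Z .
\]

\begin{lemma}\label{lem:Raise}
Let $L\subseteq\Lambda$, and suppose that every $Z\in\calC$ is good and satisfies $\Lambda(Z)\subseteq L$. Then $\Pi_L=\prod_{j\in L}f_j(\delta_j^\calC)$.
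\end{lemma}
\begin{proof}
We induct on $\abs\calC$, the empty case being trivial. Let $Z$ be a maximal member of $\calC$ under inclusion, and let $\calC'=\calC\setminus\{Z\}$. Passing from $\calC'$ to $\calC$ leaves the factors with $j\in\Lambda(Z)$ unchanged, and changes the other factors by multiples of $D_Z$. So the product changes by a multiple of
\begin{equation}\label{eq:Change}
D_Z\prod_{j\in\Lambda(Z)}f_j(\delta_j^{\calC'}).
\end{equation}
Suppose $j\in\Lambda(Z)$ and $D_{Z'}$ occurs in $\delta_j^{\calC'}-\delta_j$. Then $Z'\not\supseteq Z$ by maximality, and $Z'\not\subseteq Z$ because $j\notin\Lambda(Z')$. Hence $D_ZD_{Z'}=0$. So \eqref{eq:Change} equals $D_Z\Pi_{\Lambda(Z)}$, which is zero.
\end{proof}

\begin{lemma}\label{lem:Good}
Every $Z\in\calA$ is good.
\end{lemma}
\begin{proof}
By induction on codimension, we may assume that all members of $\calC=\{Z'\in\calA:Z'\supsetneq Z\}$ are good. Lemma \ref{lem:Raise} then applies with $L=\Lambda(Z)$. For $j\in L$, the divisor $\delta_j^\calC$ contains $D_{Z'}$ with coefficient one whenever $Z'$ is comparable to $Z$. All other $D_{Z'}$ are annihilated by $D_Z$. Thus
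\[
D_Z\Pi_L=D_Z\,f_L\Bigl(\delta_Z+\sum_{Z'\in\calC}D_{Z'}\Bigr).
\]
Apply Lemma \ref{lem:IE} with $\phi(y)=D_Zf_L(\delta_Z+y)$. It shows that $D_Z\Pi_L$ is an integer combination of the classes
\[
D_Z\,f_L\Bigl(\delta_Z+\sum_{Z\subsetneq Z''\subseteq Z'}D_{Z''}\Bigr)=D_Z\,f_L(\delta_{Z'}),\qquad Z'\in\calC\cup\{Z\}.
\]
For each such $Z'$ we have $\Lambda(Z')\subseteq L$, so $N_{Z'}$ is a quotient of $\bigoplus_{j\in L}F_j|_{Z'}$ by \eqref{eq:Span}. Since $D_Z$ is a component of $\delta_{Z'}$, all these classes vanish by Fact \ref{fact:BlowUp}(1).
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Lemma \ref{lem:Good}, we may apply Lemma \ref{lem:Raise} with $L=\Lambda$ and $\calC=\calA$. Together with Lemma \ref{lem:IE}, this gives
\[
\Pi_\Lambda=f_F\Bigl(\sum_{Z\in\calA}D_Z\Bigr)=f_F(0)+\sum_{Z\in\calA}\mu(Z)\bigl(f_F(0)-f_F(\delta_Z)\bigr).
\]
Now \eqref{eq:Main} follows from Fact \ref{fact:BlowUp}(2). If $Y$ is a projective variety and $F\cong T_Y$, then $c(K_Z)=c(T_Z)$. The degree is then $\sum_Z\mu(Z)\chi(Z)$, which equals $\chi(U)$ by \eqref{eq:Mobius} and additivity of the Euler characteristic.
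\end{proof}

\section{Applications: configuration spaces and stable curves}\label{sec:Applications}

\subsection{Varieties of any dimension}
\begin{proof}[Proof of Corollary \ref{cor:Open} and Theorem \ref{thm:Special}]
Take $Y=X^V$ and $F_v=T_v$, and let $\calA$ consist of the nonempty intersections of members of $\bigcup_v\calB_v$. Each such intersection $Z$ is, as a scheme, a product of copies of $X$ and of intersections of the $A_i$. So $\calA$ is an arrangement. The conditions defining $Z$ involve only the coordinates in $\Lambda(Z)$. Hence $Z$ is the preimage of a smooth subvariety of $X^{\Lambda(Z)}$, and \eqref{eq:Span} holds.

By Theorem \ref{thm:Main} the integral is $\chi(U)$, where $U=(X\setminus A)^V\setminus\bigcup_{h\in H}\Delta_h$. Let $c(H')$ denote the number of components of the hypergraph $(V,H')$. By inclusion--exclusion,
\[
\chi(U)=\sum_{H'\subseteq H}(-1)^{\abs{H'}}\chi(X\setminus A)^{c(H')}=\chi_H(\chi(X\setminus A)).
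\]
By \eqref{eq:PullbackT}, Theorem \ref{thm:Special} is the case $A=\emptyset$, $H=E$.
\end{proof}

\subsection{Products of \texorpdfstring{$\psi$}{psi}-classes}
\begin{proof}[Proof of Theorem \ref{thm:Curves}]
Take $Y=\Mbar_{g,M|V}$ and $p=\rho$. Let $\calA$ consist of the loci $\Delta_\sigma\ne Y$ whose blocks induce connected subgraphs of $G$. Expanding $\mathbf 1_U=\prod_{I\in E}(1-\mathbf 1_{\Delta_I})$ shows that $\mu(\Delta_\sigma)=\mu_G(\sigma)$. All other partitions with $\Delta_\sigma\neq Y$ have $\mu_G(\sigma)=0$.

As summands $F_j$, take $k_v$ copies of $T_v$ for each $v$, each with $\calB_j=\{\Delta_I:v\in I\in E\}$. A vertex in a connected block of size at least two has a neighbor in that block, and at most one vertex has $k_v=0$. So \eqref{eq:Span} holds by \eqref{eq:Normal}. The same formula gives $\eu(K_{\Delta_\sigma})=\prod_{B\in\sigma}(-\psi_B)^{k(B)+1}$. By \eqref{eq:PullbackPsi}, Theorem \ref{thm:Main} now reads
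\[
\prod_v\bigl(-\pi_{N[v]\sqcup M}^*\psi_v\bigr)^{k_v}=\rho^*\sum_\sigma\mu_G(\sigma)\,(\iota_\sigma)_*\prod_{B\in\sigma}(-\psi_B)^{k(B)+1}.
\]
Since $\sum_B(k(B)+1)=\sum_vk_v-\abs V+\abs\sigma$, this is \eqref{eq:Curves}. The pushforward is computed by applying \eqref{eq:Kappa} on each $\Mbar_{g,M|\sigma}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Yang}]
The map $\rho_G$ contracts exactly the rational tails whose marking sets are independent. The comparison formula for $\psi$-classes and \eqref{eq:MaxFM} therefore give
\[
\rho_G^*\psi_v=\psi_v-\sum_{I\ni v\text{ independent}}D_I=\rho^*\psi_v+\max\{\Delta_I:v\in I,\ I\text{ contains an edge}\}.
\]
Repeat the previous proof with these sets as the $\calB_j$. The arrangement now consists of the $\Delta_\sigma\ne Y$ in which every block of size at least two contains an edge, and \eqref{eq:Span} again holds by \eqref{eq:Normal}. The bundle $F$ and the open set $U$ are the same as before. Indicator functions of distinct irreducible closed sets are linearly independent, so the nonzero terms of \eqref{eq:Mobius} are also the same. Hence the right side of \eqref{eq:Main} is unchanged.
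\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Questions}]
Put $\theta_\sigma=(\iota_\sigma)_*\prod_{B\in\sigma}(-\psi_B)$, and let $\sigma(E')$ be the partition of $V$ into components of $(V,E')$. Then
\begin{equation}\label{eq:Whitney}
\Theta_G=(-1)^{\abs V}\sum_{E'\subseteq E}(-1)^{\abs{E'}}\theta_{\sigma(E')}.
\end{equation}
The right side makes sense for multigraphs. It vanishes if there is a loop, and it does not change when parallel edges are merged. Splitting the sum according to whether $I\in E'$ proves (1).

Next we restrict $\Theta_G$ to diagonals. Let $I=\{u,v\}$ be any pair of vertices, and let $\sigma'$ be the partition obtained from $\sigma$ by merging $u$ and $v$ into $\star$. Then $\iota_I^*\theta_\sigma=-\psi_\star\theta_{\sigma'}$. This follows from transversality if $u$ and $v$ lie in different blocks, and from the self-intersection formula for the divisor $\Delta_I$ otherwise. Applying it repeatedly to \eqref{eq:Whitney}, we find for every nonempty $I\subseteq V$ that $\iota_I^*\Theta_G$ equals $\psi_\star^{\abs I-1}\Theta_{G/I}$ if $I$ is independent, and vanishes otherwise. By \eqref{eq:Kappa}, for $b\ge0$,
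\begin{equation}\label{eq:Probe}
(\pi_M)_*\bigl(\Theta_G\cdot(\iota_I)_*\psi_\star^b\bigr)=
\begin{cases}x^{-1}P_{G/I}(x)\,\kappa_{b+\abs I-1}&I\text{ independent},\\0&\text{otherwise}.\end{cases}
\end{equation}
If $(g,m)\ne(0,3)$, then $\Mbar_{g,M}$ has positive dimension, so the ample class $\kappa_1$ \cite{Cornalba} is nonzero. Also $P_{G/I}(x)>0$. So for $\abs I=2$ and $b=0$, the class \eqref{eq:Probe} vanishes exactly when $I\in E$. As $\Theta_G=\rho_*\Psi_{G,g,m}$, this proves (2).

For (3), we claim that
\begin{equation}\label{eq:PushKappa}
\rho_*\kappa_a=\pi_M^*\kappa_a+\sum_{I\subseteq V,\ 1\le\abs I\le a+1}(\iota_I)_*\psi_\star^{a+1-\abs I}.
\end{equation}
Add a marking $0$, and let $\psi$ be its cotangent class on $Y'=\Mbar_{g,M|V\sqcup\{0\}}$. The loci $Z_I=\Delta_{I\cup\{0\}}$ for $\emptyset\ne I\subseteq V$ form an arrangement in $Y'$, with $\mu(Z_I)=(-1)^{\abs I}$. By \eqref{eq:PullbackPsi} and Lemma \ref{lem:IE}, on a common model we have
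\[
\psi_0^{a+1}=\psi^{a+1}+\sum_{I\ne\emptyset}(-1)^{\abs I-1}\bigl((\psi+\delta_{Z_I})^{a+1}-\psi^{a+1}\bigr),
\]
where $\psi_0$ is pulled back from $\Mbar_{g,V\sqcup\{0\}\sqcup M}$. Since $N_{Z_I}\cong T_0^{\oplus\abs I}$, the exceptional divisor of $\mathrm{Bl}_{Z_I}Y'$ is $Z_I\times\P^{\abs I-1}$. On it, $\psi+\delta_{Z_I}$ restricts to $-h$, where $h$ is the hyperplane class. So $(\psi+\delta_{Z_I})^{a+1}-\psi^{a+1}$ is the pushforward of $\sum_{i=0}^a(-h)^i\psi^{a-i}$ from that divisor. Its image in $Y'$ is $(-1)^{\abs I-1}\psi^{a+1-\abs I}[Z_I]$ if $\abs I\le a+1$, and zero otherwise. Now forget the marking $0$. This sends $\psi^{a+1}$ to $\pi_M^*\kappa_a$ and maps $Z_I$ isomorphically onto $\Delta_I$, which proves \eqref{eq:PushKappa}.

Take $a=3g-3+m$, for which $\int_{\Mbar_{g,M}}\kappa_a=1/(24^gg!)$. Multiplying \eqref{eq:PushKappa} by $\Theta_G$ and integrating with the help of \eqref{eq:Probe} gives (3).
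\end{proof}

\subsection{Matroids}
\begin{proof}[Proof of Corollary \ref{cor:Matroid}]
The zero-cycle $\psi_0\cdot\pi_M^*[pt]$ on $\Mbar_{g,\{0\}\sqcup M}$ has degree $x$. So the integral is $x$ times the integral of the remaining factors over a general fiber $\widetilde Y$ of $\pi_{\{0\}\sqcup M}$. Let $C$ be the corresponding smooth curve, with markings $z_0$ and $(z_a)_{a\in M}$. Then $\widetilde Y$ is a model of $Y=C^W$.

On $\widetilde Y$, the class $\pi^*_{\{0,w\}\sqcup M}\psi_w$ is $c_1(F_w)$, where $F_w$ is the pullback from the $w$th factor of the line bundle $\omega_C(z_0+\sum_az_a)$, which has degree $x+1$. For $S\subseteq W$, let $Z_S\subseteq C^W$ be the locus where all coordinates in $S$ equal $z_0$. By \eqref{eq:MaxFM}, $\beta_w$ restricts to $\max\calB_w$, where $\calB_w$ consists of the $Z_S$ for broken circuits $S\ni w$.

Let $\calA$ consist of the $Z_S$ for nonempty unions $S$ of broken circuits. For such $S$ we have $S\subseteq\Lambda(Z_S)$, and both $N_{Z_S}$ and $\bigoplus_{w\in S}F_w|_{Z_S}$ are trivial of rank $\abs S$. So \eqref{eq:Span} holds, and by Theorem \ref{thm:Main} the integral over $\widetilde Y$ is $\sum_Z\mu(Z)(x+1)^{\dim Z}$.

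By inclusion--exclusion, this sum counts the maps $W\to\{0,1,\ldots,x\}$ whose zero set contains no broken circuit. It therefore equals $\sum_Sx^{\abs W-\abs S}$, summed over the subsets $S$ containing no broken circuit. The broken circuit theorem \cite{Rota} states that $p_{\mathsf N}(t)=\sum_S(-1)^{\abs S}t^{r-\abs S}$, summed over the same subsets. The formula follows.
\end{proof}

\section{Arbitrary forgetful maps and directed graphs}\label{sec:Digraphs}

\subsection{Boundary classes of codimension \texorpdfstring{$d$}{d}}
Let $X$ be smooth and projective of pure dimension $d$. On $X[V]$, write $f_v=f_{T_v}$ and $e_v=f_v(0)=c_d(T_v)$. For $I\subseteq V$ with $\abs I\ge2$, choose $v\in I$ and define
\[
\calD_I=f_v(\delta_I-D_I)-f_v(\delta_I)\in A^d(X[V]).
\]
This is $D_I$ times a polynomial in $D_I$, $\delta_I$ and the Chern classes of $T_v$. The bundles $T_v$ for $v\in I$ agree on $D_I$, so $\calD_I$ does not depend on the choice of $v$. If $d=1$, then $\calD_I=D_I$.

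\begin{lemma}\label{lem:Relations}
For $v\in S\subseteq V$ we have
\begin{equation}\label{eq:Linear}
\pi_S^*c_d(\T_v)=e_v-\sum_{I\ni v,\ \abs{I\cap S}\ge2}\calD_I .
\end{equation}
Moreover the following relations hold, where $v$ and $w$ are distinct elements of $I$ in \textup{(R3)} and \textup{(R4)}:
\begin{align*}
&\textup{(R1)}\quad e_v^2=0,&&\textup{(R2)}\quad\calD_I\calD_J=0\ \text{ if $I$ and $J$ overlap},\\
&\textup{(R3)}\quad\calD_I(e_v-e_w)=0,&&\textup{(R4)}\quad\calD_I\Bigl(e_v-\sum_{J\ni v,w}\calD_J\Bigr)=0 .
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{eq:PullbackT}, the left side of \eqref{eq:Linear} is $f_v(\delta_{v,S})$. Build up $\delta_{v,S}$ from zero by adding its components $D_I$ in order of decreasing $\abs I$, and let $y$ be the partial sum just before $D_I$ is added. Then $y$ contains $D_J$ for all $J\supsetneq I$. Every other $D_J$ in $y$ has $v\in J$ and $\abs J\ge\abs I$, so $J$ overlaps $I$. Since $f_v(y)-f_v(y+D_I)$ is divisible by $D_I$ as a polynomial, these other terms may be dropped, and the difference equals $\calD_I$. Summing over $I$ gives \eqref{eq:Linear}.

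Relation (R1) holds on $X$ for dimension reasons, and (R2) and (R3) hold because $\calD_I$ is a multiple of $D_I$. By \eqref{eq:Linear}, the second factor in (R4) is $f_v(\delta_{\{v,w\}})$. It is annihilated by $D_I$ by Fact \ref{fact:BlowUp}(1), applied with $Z=\Delta_{vw}$ and $F=T_v$.
\end{proof}

A family $\calN$ of subsets of $V$, each of size at least two, is \emph{nested} if no two of them overlap. Put $\calD_\calN=\prod_{I\in\calN}\calD_I$. Together with the singletons, $\calN$ forms a forest under inclusion, whose roots partition $V$. If there are $k$ roots, then $\abs\calN\le\abs V-k$, with equality exactly when every $I\in\calN$ has two children. In that case we call $\calN$ \emph{binary} and put $\eta_\calN=\calD_\calN\,e_{u_1}\cdots e_{u_k}$, with one vertex $u_i$ chosen in each root. By (R3) the choice does not matter.

\begin{lemma}\label{lem:Span}
Let $R$ be the graded commutative ring over $\Z$ with degree-one generators $e_v$ and $\calD_I$, subject to \textup{(R1)--(R4)}. Its part of degree $\abs V$ is spanned by the elements $\eta_\calN$ with $\calN$ binary.
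\end{lemma}
\begin{proof}
Let $R'$ be the span of the products of some $\calD_\calN$ with a monomial in the $e_v$. To see that $R'=R$, it suffices to show $\calD_\calN\calD_I\in R'$ for all $\calN$ and $I$. If $I\notin\calN$, then either $\calN\cup\{I\}$ is nested or (R2) applies. For $I\in\calN$ we use descending induction on $\abs I$. Choose $v$ and $w$ in different children of $I$. By (R4),
\[
\calD_\calN\calD_I=\calD_\calN e_v-\sum_{J\ni v,w,\ J\ne I}\calD_\calN\calD_J .
\]
Each $J$ here is either outside $\calN$ or strictly contains $I$, so the right side lies in $R'$.

If $\calN$ has $k$ roots, then by (R1) and (R3) a nonzero product of $\calD_\calN$ with a monomial has at most one factor $e_v$ from each root. Its degree is at most $(\abs V-k)+k$, with equality only if $\calN$ is binary and the product is $\eta_\calN$.
\end{proof}

\begin{lemma}\label{lem:Binary}
If $\calN$ is binary with $k$ roots, then $\int_{X[V]}\eta_\calN=\chi(X)^k$.
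\end{lemma}
\begin{proof}
Write $\calD_I=D_Iq_I$, where $q_I$ is the polynomial difference quotient in the definition of $\calD_I$. We must integrate $e_{u_1}\cdots e_{u_k}\prod_Iq_I$ over the stratum $\bigcap_{I\in\calN}D_I$. The class $e_{u_1}\cdots e_{u_k}$ is pulled back from a zero-cycle of degree $\chi(X)^k$ on $X^k$. So it suffices to show that $\int_\Phi\prod_Iq_I=1$, where $\Phi$ is the fiber of the stratum over $k$ distinct points of $X$.

A point of $\Phi$ records, for each $I\in\calN$, the tangent direction along which the two children of $I$ separate \cite[Sec.~1]{FM}. Thus $\Phi\cong(\P^{d-1})^\calN$. Let $h_I$ be the hyperplane class of the $I$th factor. Since $\calN$ is binary, $D_J$ meets $\Phi$ only if $J\in\calN$. Hence $\delta_I|_\Phi=\delta_{\{v,w\}}|_\Phi$ for $v$ and $w$ in different children of $I$. This class is pulled back from the exceptional divisor of $X[\{v,w\}]$, so it equals $-h_I$. Likewise $(\delta_I-D_I)|_\Phi=-h_{I'}$, where $I'$ is the parent of $I$ and we set $h_{I'}=0$ if $I$ is a root.

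The bundles $T_v$ are trivial on $\Phi$, so $f_v(y)=(-y)^d$ there, and
\[
q_I|_\Phi=h_I^{d-1}+h_I^{d-2}h_{I'}+\cdots+h_{I'}^{d-1}.
\]
We need the coefficient of $\prod_Ih_I^{d-1}$ in $\prod_Iq_I|_\Phi$. If $I$ is minimal in $\calN$, then $h_I$ occurs only in $q_I$, so that factor must contribute $h_I^{d-1}$. Working upward through the forest, the same is true of every factor. The coefficient is therefore $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Transfer}]
By Lemma \ref{lem:Relations}, the integrand is the image of a degree-$n$ element of $R$ that does not depend on $X$ or $d$. Write this element as an integer combination of the $\eta_\calN$ by Lemma \ref{lem:Span}, and apply Lemma \ref{lem:Binary}. This produces $Q$.

If $X$ is a curve of genus $g\ge2$, then $X[V]$ is a fiber of $\Mbar_{g,V}\to\Mbar_g$ and $c_1(\T_v)=-\psi_v$. For a directed graph $G$, equation \eqref{eq:RSDigraph} then gives $Q(2-2g)=\chi_G^{\inn}(2-2g)$ for all $g\ge2$. Hence $Q=\chi_G^{\inn}$.
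\end{proof}

\subsection{Which directed graphs give the chromatic polynomial}
\begin{proof}[Proof of Theorem \ref{thm:Sharp}]
$(1)\Rightarrow(2)$. We first show that an induced subgraph $G[B]$ with $\overline G[B]$ connected has at most one source. Otherwise take a minimal counterexample $B$, with sources $a$ and $b$. A shortest path from $a$ to $b$ in $\overline G[B]$ is induced, so by minimality $\overline G[B]$ is a path $a,u_1,\ldots,u_\ell,b$. Two sources cannot be adjacent, so $\ell\ge1$. If an arc $u_{i+1}\to u_i$ were missing, then $\{u_i,\ldots,u_\ell,b\}$ would be a smaller counterexample, and symmetrically for $u_i\to u_{i+1}$. So $G[B]$ is a complex, contrary to (1).

Now take $Y=X^V$, $F_v=T_v$ and $\calB_v=\{\Delta_{vw}:w\to v\}$. Let $\calA$ consist of the $\Delta_\sigma\ne Y$ whose blocks are connected in $\overline G$. The set $\Lambda(\Delta_\sigma)$ omits only the sources of the subgraphs $G[B]$ for $B\in\sigma$. So \eqref{eq:Span} holds by \eqref{eq:Normal}. Theorems \ref{thm:Main} and \ref{thm:Transfer} give $\chi_G^{\inn}(\chi(X))=\chi(U)=\chi_{\overline G}(\chi(X))$ for all connected $X$, which implies (2).

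$(2)\Rightarrow(3)$. This follows from \eqref{eq:RS} and \eqref{eq:RSDigraph}.

$(3)\Rightarrow(1)$. For $X=X_1\sqcup X_2$ we have $X[V]=\bigsqcup_{S\subseteq V}X_1[S]\times X_2[V\setminus S]$. Theorem \ref{thm:Transfer} therefore gives the polynomial identity
\[
P_G^{\inn}(s+t)=\sum_{S\subseteq V}P^{\inn}_{G[S]}(s)\,P^{\inn}_{G[V\setminus S]}(t),
\]
where the empty graph has polynomial $1$. The same holds for every induced subgraph. So the element $\Xi(t)=\sum_SP^{\inn}_{G[S]}(t)\prod_{v\in S}\xi_v$ of $\Q[t][\xi_v:v\in V]/(\xi_v^2:v\in V)$ satisfies $\Xi(s+t)=\Xi(s)\Xi(t)$. Its logarithm is additive in $t$, and hence $\Xi(t)=\exp(t\,\Xi'(0))$. Taking the coefficient of $\prod_{v\in V}\xi_v$ and using \eqref{eq:RSDigraph}, we obtain
\begin{equation}\label{eq:Exp}
P_G^{\inn}(t)=\sum_\sigma t^{\abs\sigma}\prod_{B\in\sigma}\omega^{\inn}_{G[B],1,0}.
\end{equation}
This also applies to $\overline G$, viewed as a directed graph with arcs in both directions.

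Pullbacks of $\psi$-classes are nef, and by \eqref{eq:PullbackPsi} enlarging $S$ adds an effective divisor to $\pi_S^*\psi_v$. Changing one factor at a time gives
\[
0\le\omega^{\inn}_{G[B],1,0}\le\omega_{\overline G[B],1,0}\qquad\text{for all nonempty }B\subseteq V.
\]
Both numbers equal $1$ if $\abs B=1$. Suppose that $G[B]$ is a complex with ends $a$ and $b$. On $\Mbar_{1,B}$, both $\pi_{\{a\}}^*\psi_a$ and $\pi_{\{b\}}^*\psi_b$ equal the Hodge class $\lambda_1$, whose square is zero. So $\omega^{\inn}_{G[B],1,0}=0$. On the other hand $\overline G[B]$ is a path, so $P_{\overline G[B]}(t)=t(t+1)^{\abs B-1}$ and $\omega_{\overline G[B],1,0}=1$.

Now compare \eqref{eq:Exp} for $G$ and for $\overline G$ term by term. The partition consisting of $B$ and singletons gives a strict inequality. Thus $P_G^{\inn}(x)<P_{\overline G}(x)$ for every $x>0$, and (3) fails.
\end{proof}

\end{document}
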